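\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}
\newtheorem{co}[df]{Corollary}
\newtheorem{Mthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathscr Q}
\newcommand{\Ha}{\mathcal H_a}
\newcommand{\Hb}{\mathcal H_b}
\newcommand{\Ho}{\mathcal H_0}
\newcommand{\tI}{\widetilde I}
\newcommand{\tJ}{\widetilde J}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathbf 1}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
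\newcommand{\RepL}{\mathrm{Rep}^{\mathrm L}}
\newcommand{\HomL}{\mathrm{Hom}^{\mathrm L}}
\newcommand{\Fus}{\mathrm{Fus}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\UPSU}{\widetilde{\mathrm{PSU}}(1,1)}
\newcommand{\Gc}{\mathscr G_c}
\newcommand{\LB}{L^{\mathcal B}}

\title{On Extensions of Conformal Nets of Arbitrary Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $\A$ be an irreducible conformal net. We define $W^*$-algebras $Q$ in $\Rep(\A)$ using only its $W^*$-tensor structure, and prove that they correspond bijectively to the conformal extensions $\B$ of $\A$. Neither finite index nor discreteness is assumed. Left $Q$-modules are the same as $(\B,\A)$-modules, and $\B$ is local exactly when $Q$ is commutative. For irreducible local $\B$ the two module categories are tensor equivalent, and the dyslectic $Q$-modules form the braided category $\Rep(\B)$. The proofs rest on the fact that local operators become morphisms after fusion with a suitable module. An example shows that the correspondence fails at infinite index if $\A$ is only M\"obius covariant.
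\end{abstract}

\tableofcontents

\section{Introduction}

By the work of Longo and Rehren \cite{LR95}, finite index extensions of a net $\A$ on the circle are described by Q-systems in $\Rep(\A)$. Gui \cite{Gui21c} developed this theory with Connes fusion for any irreducible M\"obius net. He proved that the finite index extensions are the nets $\B_Q$ built from $C^*$-Frobenius algebras $Q$, that left $Q$-modules are $(\B_Q,\A)$-modules, and that for irreducible local $\B_Q$ the dyslectic $Q$-modules form the braided category $\Rep(\B_Q)$. The index is the one thing still required to be finite there.

At infinite index, descriptions in terms of $\Rep(\A)$ have to our knowledge been limited to \emph{discrete} extensions, whose vacuum space is a direct sum of dualizable $\A$-modules. The generalized Q-systems of \cite{FI99} need not consist of intertwiners, and Del Vecchio and Giorgetti \cite{DG18} showed that intertwiners can be chosen precisely in the discrete case. Jones and Penneys \cite{JP17,JP19} describe discrete subfactors by $W^*$-algebra objects in rigid categories. Z.~Xu \cite{Xu26} recently constructed extensions from discrete $C^*$-Frobenius algebras using Connes fusion. Discreteness is a serious restriction: for $2\leq c\leq 25$, no proper irreducible local extension of $\Vir_c$ is discrete \cite{Car04}.

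The aim of this article is to remove all conditions on the size of the extension when $\A$ is a conformal net. In particular:
\begin{itemize}
\item The index may be infinite and the extension need not be discrete.
\item $\A$ need not be rational or strongly additive, and no module is assumed to be dualizable or a direct sum of irreducibles.
\item Extensions may be non-local or reducible, except where fusion of their modules is discussed.
\end{itemize}

In place of a multiplication $\Ha\bt\Ha\to\Ha$, a \emph{$W^*$-algebra} $Q$ specifies weakly closed spaces of morphisms $X\bt\Ha\to Y\bt\Ha$. For a $C^*$-Frobenius algebra these are the maps of free right modules, so the definition is in the spirit of the cyclic module categories of \cite{JP17}. We prove that $W^*$-algebras correspond bijectively to conformal extensions (Main Thm.~\ref{mA}). The correspondence identifies modules (Main Thm.~\ref{mB}) and isomorphisms (Main Thm.~\ref{mC}). Extensions whose stress-energy tensor differs from that of $\A$ correspond to nets of $W^*$-algebras (Thm.~\ref{tame}).

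For commutative irreducible $Q$ we obtain a tensor equivalence $\RepL(Q)\simeq\Rep(\B_Q,\A)$, which restricts to a braided equivalence $\Rep^0(Q)\simeq\Rep(\B_Q)$ (Main Thm.~\ref{mD}). The first equivalence was left unproved in \cite{Gui21c} even at finite index; for finite orbifolds it is due to Mar\'in-Salvador \cite{Mar26b}. As a consequence, all irreducible conformal nets of central charge $c$, together with their braided representation categories, can be read off from $\Rep(\Vir_c)$ (Cor.~\ref{vir}).

Our substitute for rigidity is Thm.~\ref{abs}. It provides a module $Z$ such that \emph{every} operator localized in a given interval becomes a morphism after fusion with $Z$. The module $Z$ is a variant of the annulus sector of \cite{KLM01,BDH15}, and the use we make of it was suggested by the absorbing solitons of \cite{Hen17}. Those works analyze the annulus or prove absorption when the $\mu$-index is finite, which we do not assume.

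Unlike \cite{Gui21c}, we need $\A$ to be conformal. In Sec.~\ref{example} we show that the correspondence fails for a M\"obius net, even for an irreducible local extension. Thus the hypotheses of finite index and of conformal covariance cannot both be dropped. We do not know whether the split property alone would suffice.

\section{Backgrounds}

We use the conventions of \cite{Gui21c}. Hilbert spaces are separable and representations of von Neumann algebras are normal. Except in Sec.~\ref{example}, $\A$ is an irreducible conformal net with vacuum module $\Ho\neq\mathbb C\Omega$. Each $\A(I)$ is a type III factor, and $\A$ satisfies additivity, Haag duality and the Reeh--Schlieder property. If $g\in\Diff(I)$, any unitary $U(g)$ implementing $g$ lies in $\A(I)$.

We write $I\Subset J$ if $\overline I\subset J$. An arg-valued interval $\tI$ is a lift of $I$ to the universal cover of $\mathbb S^1$. Its clockwise complement $\tI'$ is the lift of $I'$ adjacent to $\tI$ on the clockwise side, and $\tJ$ is \textbf{clockwise} to $\tI$ if $\tJ\subset\tI'$. Rotations are denoted by $\varrho(t)$.

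The letters $X,Y,Z,K$ denote $\A$-modules. Connes fusion makes $\Rep(\A)$ a braided $W^*$-tensor category with braiding $\beta$; we suppress its associators and unitors. Let $X(I)=\Hom_{\A(I')}(\Ho,X)\Omega$, a dense subspace of $X$. For $\xi\in X(I)$ the categorical extension of $\A$ provides bounded operators
\[
L(\xi,\tI):K\to X\bt K,\qquad R(\xi,\tI):K\to K\bt X .
\]
We omit $\tI$ when it is clear. The following properties are proved in \cite{Gui21a} and \cite[Sec.~1]{Gui21c}.
\begin{enumerate}[label=(E\arabic*)]
\item $L(\xi,\tI)$ and $R(\xi,\tI)$ intertwine $\A(I')$, are unchanged when $\tI$ is enlarged, and send $\Omega$ to $\xi$. For $a\in\A(I)$ we have $L(a\Omega)=R(a\Omega)=\pi_{K,I}(a)$, $L(a\xi)=aL(\xi)$ and $R(a\xi)=aR(\xi)$.
\item For morphisms $S,T$ we have $(S\bt T)L(\xi)=L(S\xi)T$ and $(T\bt S)R(\xi)=R(S\xi)T$.
\item For vectors localized in the same $\tI$ we have $L(\xi)L(\eta)=L(L(\xi)\eta)$ and $R(\xi)R(\eta)=R(R(\xi)\eta)$. For $\xi,\eta\in X(I)$, the operator $L(\eta)^*L(\xi)$ acts on every $K$ as $\pi_{K,I}(a)$, for one fixed $a\in\A(I)$.
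\item If $\tJ$ is clockwise to $\tI$, then $L(\xi,\tI)$ commutes with $R(\eta,\tJ)$ and with $R(\eta,\tJ)^*$.
\item $R(\xi,\tI)=\beta_{X,K}L(\xi,\tI)$ and $L(\xi,\varrho(2\pi)\tI)=m_{X,K}L(\xi,\tI)$, where $m_{X,K}=\beta_{K,X}\beta_{X,K}$.
\item If $X\neq0$, then $X(I)$ contains a \textbf{unitary vector} $\xi_0$, meaning that $L(\xi_0)$ and $R(\xi_0)$ are unitary on every $K$. For each $\xi\in X(I)$ there is $a\in\A(I)$ with $L(\xi)=L(\xi_0)a$ and $R(\xi)=R(\xi_0)a$.
\item The central extension $\Gc$ of the universal cover of $\Diff^+(\mathbb S^1)$ acts on every module, through the operators $\pi_{K,I}(U(g))$, and morphisms intertwine these actions. For $g\in\Gc$ and $\xi\in X(I)$ there is $\xi'\in X(gI)$ with $gL(\xi,\tI)g^{-1}=L(\xi',g\tI)$.
\end{enumerate}
Suppose $\tJ$ is clockwise to $\tI$ and both lie in one arg-valued interval. For $\eta\in Y(I)$ and $\xi\in X(J)$, (E4) and (E5) give $R(\eta,\tI)\xi=\beta_{Y,X}R(\xi,\tJ)\eta$. By (E2) and (E3),
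\begin{equation}\label{exch}
R(\eta,\tI)R(\xi,\tJ)=(\id\bt\beta_{Y,X})R(\xi,\tJ)R(\eta,\tI).
\end{equation}

\begin{df}[\cite{Gui21c}]
An \textbf{extension} $(\Ha,\B,\iota)$ of $\A$ consists of a nonzero module $\Ha$, a morphism $\iota:\Ho\to\Ha$, and an isotone family of von Neumann algebras $\B(\tI)$ on $\Ha$, such that
\[
\pi_{a,I}(\A(I))\subset\B(\tI)\subset\pi_{a,I'}(\A(I'))'
\]
and $\iota\Omega$ is cyclic and separating for each $\B(\tI)$. It is \textbf{conformal} if $g\B(\tI)g^{-1}=\B(g\tI)$ for all $g\in\Gc$, acting as in (E7).

A \textbf{$(\B,\A)$-module} is an $\A$-module $K$ with representations $\pi_{K,\tI}$ of the $\B(\tI)$ that are compatible with inclusions and satisfy $\pi_{K,\tI}\circ\pi_{a,I}=\pi_{K,I}$. These modules and their intertwiners form the category $\Rep(\B,\A)$.
\end{df}

By additivity, $\pi_{K,\tI}(\B(\tI))$ commutes with $\pi_{K,I'}(\A(I'))$. We often write $\A(I)$ for its image in a module.

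\section{Local operators as morphisms}

We first need to assemble a module from local data; compare \cite[Sec.~1]{BDH15}.

\begin{lm}\label{glue}
Fix a cover of $\mathbb S^1$ by intervals, and call an interval small if it lies in a member of the cover. Suppose that for each small $E$ we have a representation $\rho_E$ of $\A(E)$ on a fixed Hilbert space. Assume that these are compatible with inclusions and commute for disjoint intervals. Then they extend uniquely to an $\A$-module.
\end{lm}

\begin{proof}
Choose $0<\varepsilon<1$ such that all intervals of length less than $2\varepsilon$ are small. Call an interval $M$ good if $\A(M)$ has a representation $\rho_M$ restricting to $\rho_E$ for every small $E\subset M$. By additivity, $\rho_M$ is unique and it suffices to check the condition for $|E|<\varepsilon$. Uniqueness makes the $\rho_M$ compatible, so we need only show that every interval is good.

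Let $g\in\Diff(E_0)$ with $|E_0|<\varepsilon$, and suppose $gM$ is good. Put $w=\rho_{E_0}(U(g))$ and
\[
\rho_M(a)=w^*\rho_{gM}\big(U(g)aU(g)^*\big)w .
\]
Let $E\subset M$ with $|E|<\varepsilon$, and let $a\in\A(E)$. If $E\cap E_0=\emptyset$, then $U(g)$ commutes with $a$ and $w$ commutes with $\rho_E(a)$. Otherwise $E\cup E_0$ is a small interval containing $gE$, and the formula can be evaluated inside $\rho_{E\cup E_0}$. In both cases $\rho_M(a)=\rho_E(a)$, so $M$ is good. Finally, any interval is carried to a small one by finitely many such $g$.
\end{proof}

\begin{thm}\label{abs}
Let $\tI\Subset\tJ$. There are a nonzero module $Z$ and a unitary vector $\zeta\in Z(J)$ such that for all modules $K,K'$ and all $t\in\Hom_{\A(I')}(K,K')$,
\[
\Theta(t):=L(\zeta,\tJ)\,t\,L(\zeta,\tJ)^*\ \in\ \Hom_\A(Z\bt K,Z\bt K').
\]
\end{thm}

We call $(Z,\zeta)$ an \textbf{absorbing pair} for $\tI\Subset\tJ$.

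\begin{proof}
Step 1. We compress $\A(J)$ into the two ends of $J$. Let $p_1,p_2$ be the endpoints of $J$. Choose short intervals $M_k\ni p_k$ that have disjoint closures and do not meet $I$. Put $J_k=M_k\cap J$ and $N_k=M_k\cap J'$. Conformal nets have the split property \cite{MTW18}, so there is a unitary $S:\Ho\to\Ho\otimes\Ho$ with
\[
Sa_1a_2S^*=a_1\otimes a_2\qquad(a_k\in\A(M_k)).
\]
The intervals $J_k\subset N_k'$ share the endpoint $p_k$. Hence there is $g_k\in\Diff^+(\mathbb S^1)$ with $g_kN_k'\subset J_k$ which is the identity on an interval $O_k$, where $p_k\in O_k\subset M_k$. Set
\[
V=S^*\big(U(g_1)\otimes U(g_2)\big)S .
\]
Then $V$ commutes with $\A(O_1)$ and $\A(O_2)$. Since $\A(J)$ commutes with $\A(N_1)$ and $\A(N_2)$, Haag duality gives
\[
S\A(J)S^*\subset\big(\A(N_1)\,\overline\otimes\,\A(N_2)\big)'=\A(N_1')\,\overline\otimes\,\A(N_2').
\]
Therefore $\sigma=\Ad V|_{\A(J)}$ satisfies
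\begin{equation}\label{range}
\sigma(\A(J))\subset\A(J_1)\vee\A(J_2)\subset\A(J).
\end{equation}

Step 2. Choose $J_0\Subset J$ with one endpoint in each $O_k$. Then $I\subset J_0$, and the two components of $J\cap J_0'$ lie in $O_1$ and $O_2$. On the Hilbert space $\Ho$, let $\A(J)$ act by $\sigma$ and let $\A(J_0')$ act by the identity representation. The two actions agree on the overlaps.

To apply Lemma~\ref{glue}, we check that $\sigma(\A(E_1))$ commutes with $\A(E_2)$ whenever $E_1\subset J$ and $E_2\subset J_0'$ are disjoint. By additivity we may assume that $E_2$ lies in one of $J,O_1,O_2,J'$. In the first three cases $V$ commutes with $\A(E_2)$, and the claim follows from locality. In the last case it follows from \eqref{range}. We obtain a module $Z$ whose underlying space is $\Ho$. The identity map $\Ho\to Z$ intertwines $\A(J_0')$, so $\zeta=\Omega$ is a unitary vector in $Z(J_0)$.

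Step 3. For $a\in\A(J)$ we have $\pi_{Z,J}(a)\zeta=L(\zeta,\tJ)\sigma(a)\Omega$. By (E1) and (E3), on any module $K$,
\[
aL(\zeta,\tJ)=L(\zeta,\tJ)\,\pi_{K,J}(\sigma(a))\quad(a\in\A(J)),\qquad
aL(\zeta,\tJ)=L(\zeta,\tJ)\,a\quad(a\in\A(J_0')).
\]
The intervals $J_1,J_2,J_0'$ lie in $I'$. So by \eqref{range}, $\Theta(t)$ intertwines both $\A(J)$ and $\A(J_0')$. These two intervals cover the circle, hence $\Theta(t)$ is a morphism by additivity.
\end{proof}

The map $\Theta$ is injective and normal, and preserves products and adjoints. For a morphism $T$ and $\xi\in X(I)$ we have
\begin{equation}\label{theta}
\Theta(T)=\id_Z\bt T,\qquad \Theta\big(L(\xi,\tI)|_K\big)=s_\xi\bt\id_K,
\end{equation}
where $s_\xi=\Theta(L(\xi,\tI)|_{\Ho})\in\Hom_\A(Z,Z\bt X)$. The first identity is (E2). The second holds because $s_\xi\zeta=L(\zeta)\xi$, so that $(s_\xi\bt\id_K)L(\zeta)=L(L(\zeta)\xi)=L(\zeta)L(\xi)$.

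By (E5), $\Theta^R(t)=R(\zeta,\tJ)tR(\zeta,\tJ)^*$ is also a morphism. In the same way, $\Theta^R(T)=T\bt\id_Z$ and $\Theta^R(R(\xi,\tI)|_K)=\id_K\bt r_\xi$ for a morphism $r_\xi:Z\to X\bt Z$.

\begin{lm}\label{descent}
Let $X\neq0$ and $\sigma\in\Hom_\A(K\bt X,K'\bt X)$. Suppose that for every $Z$ and every $h\in\End_\A(X\bt Z)$,
\[
(\sigma\bt\id_Z)(\id_K\bt h)=(\id_{K'}\bt h)(\sigma\bt\id_Z).
\]
Then $\sigma=\tau\bt\id_X$ for a unique morphism $\tau$.
\end{lm}

\begin{proof}
Let $\xi,\eta\in X(I)$ with $\eta$ unitary. Since $\Theta^R(R(\xi)R(\eta)^*)=\id\bt r_\xi r_\eta^*$, the operator $\sigma$ commutes with $R(\xi)R(\eta)^*$. Hence $\tau=R(\eta)^*\sigma R(\eta)$ satisfies $\sigma R(\xi,\tI)=R(\xi,\tI)\tau$ for all $\xi\in X(I)$. This relation determines $\tau$ and survives shrinking $\tI$, so $\tau$ does not depend on $\tI$. It intertwines every $\A(I')$ and is thus a morphism. By (E2), $\sigma=\tau\bt\id_X$.
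\end{proof}

\section{$W^*$-algebras and conformal extensions}

\begin{df}\label{defQ}
A \textbf{von Neumann family} $\Q$ on a nonzero module $\Ha$ consists of $\sigma$-weakly closed subspaces $\Q(X,Y)\subset\Hom_\A(X\bt\Ha,Y\bt\Ha)$, one for each pair of modules, such that:
\begin{enumerate}[label=(Q\arabic*)]
\item $\Q$ is closed under composition and adjoints.
\item $T\bt\id_a\in\Q(X,Y)$ for every $T\in\Hom_\A(X,Y)$.
\item For every $Z\neq0$, a morphism $f$ lies in $\Q(X,Y)$ if and only if $\id_Z\bt f\in\Q(Z\bt X,Z\bt Y)$.
\end{enumerate}
A morphism $\iota:\Ho\to\Ha$ is \textbf{separating} if $f\in\Q(X,Y)$ and $f(\id_X\bt\iota)=0$ imply $f=0$. It is \textbf{cyclic} if, for some $Z\neq0$, the morphisms $f(\id_X\bt\iota)$ with $X$ arbitrary and $f\in\Q(X,Z)$ are jointly epic, that is, their ranges span a dense subspace of $Z\bt\Ha$.

A \textbf{$W^*$-algebra} in $\Rep(\A)$ is a triple $Q=(\Ha,\Q,\iota)$ with $\iota$ cyclic and separating.
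\end{df}

This definition makes sense in any $W^*$-tensor category. In the category of Hilbert spaces it describes a von Neumann algebra with a cyclic and separating vector.

For a morphism $f:X\bt K\to Y\bt K$, the \textbf{$\tI$-coefficients} of $f$ are the operators
\[
f_{\eta,\xi}=L(\eta,\tI)^*fL(\xi,\tI)\in\End(K)\qquad(\xi\in X(I),\ \eta\in Y(I)).
\]
They commute with $\A(I')$. A coefficient is \textbf{full} if $\xi$ and $\eta$ are unitary. The following facts come directly from (E1)--(E6).
\begin{enumerate}[label=(C\arabic*)]
\item If $x=f_{\eta,\xi}$ is full, then $f=L(\eta)xL(\xi)^*$, and every $\tI$-coefficient of $f$ has the form $axb$ with $a,b\in\A(I)$ independent of $f$ and $K$.
\item $(f^*)_{\xi,\eta}=(f_{\eta,\xi})^*$, and $(gf)_{\chi,\xi}=g_{\chi,\eta}f_{\eta,\xi}$ if $\eta$ is unitary.
\item $(T\bt\id_K)_{\eta,\xi}=\pi_{K,I}(a)$ for some $a\in\A(I)$ independent of $K$, and every $a$ occurs for $T=\id_0$.
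\item If $\zeta\in Z(I)$ is unitary, then $(\id_Z\bt f)_{L(\zeta)\eta,L(\zeta)\xi}=f_{\eta,\xi}$.
\end{enumerate}
For an absorbing pair for $\tI\Subset\tJ$, \eqref{theta} gives
\begin{equation}\label{key}
\Theta(f_{\eta,\xi})=(s_\eta^*\bt\id_K)(\id_Z\bt f)(s_\xi\bt\id_K).
\end{equation}

Given a von Neumann family $\Q$, let $\B_\Q(\tI)$ be the von Neumann algebra generated by the $\tI$-coefficients of its elements. It contains $\A(I)$ and commutes with $\A(I')$. By (C1),
\begin{equation}\label{reladd}
\B_\Q(\tJ)=\A(J)\vee\B_\Q(\tI)\qquad(\tI\subset\tJ).
\end{equation}
By \eqref{key} and normality, any absorbing pair for $\tI\Subset\tJ$ satisfies
\begin{equation}\label{into}
\Theta(\B_\Q(\tI))\subset\Q(Z,Z).
\end{equation}

Call a von Neumann algebra $\M$ on $\Ha$ \textbf{$I$-tame} if $\A(I)\subset\M\subset\A(I')'$ and $\M$ is generated by the subalgebras $\M\cap\A(I_0')'$ with $I_0\Subset I$. All commutants here are taken on $\Ha$.

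\begin{pp}\label{lattice}
Fix $\Ha$ and $\tI$.
\begin{enumerate}[label=(\alph*)]
\item The map $\Q\mapsto\B_\Q(\tI)$ is an order isomorphism from the von Neumann families on $\Ha$ onto the $I$-tame algebras. Its inverse sends $\M$ to the family $\Q_\M$ of all morphisms whose $\tI$-coefficients lie in $\M$.
\item A morphism $\iota$ is separating (resp.\ cyclic) for $\Q$ if and only if $\iota\Omega$ is so for $\B_\Q(\tI)$.
\end{enumerate}
\end{pp}

\begin{proof}
(a) By \eqref{reladd} and the additivity of $\A$, the algebra $\B_\Q(\tI)$ is $I$-tame. By (C1)--(C4), $\Q_\M$ is a von Neumann family. Both maps preserve inclusions.

Let $\M=\B_\Q(\tI)$. Clearly $\Q\subset\Q_\M$. Let $f\in\Q_\M(X,Y)$ with $X,Y\neq0$, and write $f=L(\eta)xL(\xi)^*$ with $x\in\M$. For an absorbing pair for $\tI\Subset\tJ$,
\[
\id_Z\bt f=\Theta(f)=(s_\eta\bt\id_a)\Theta(x)(s_\xi^*\bt\id_a).
\]
This lies in $\Q$ by \eqref{into}, so $f\in\Q$ by (Q3).

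Conversely, let $\M$ be $I$-tame. Clearly $\B_{\Q_\M}(\tI)\subset\M$. Let $x\in\M\cap\A(I_0')'$ with $\tI_0\Subset\tI$, and take an absorbing pair for $\tI_0\Subset\tI$. Then $\Theta(x)$ is a morphism with full $\tI$-coefficient $\Theta(x)_{\zeta,\zeta}=x$. Hence $\Theta(x)\in\Q_\M$ and $x\in\B_{\Q_\M}(\tI)$. Such elements $x$ generate $\M$.

(b) For $f\in\Q(X,Y)$, $x\in\B_\Q(\tI)$ and an absorbing pair for $\tI\Subset\tJ$, we have
\[
f_{\eta,\xi}\,\iota\Omega=L(\eta)^*f(\id_X\bt\iota)\xi,\qquad
\Theta(x)(\id_Z\bt\iota)=\Theta(x\iota),\qquad \Theta(x\iota)\zeta=L(\zeta)x\iota\Omega .
\]
If $\iota\Omega$ is separating and $f(\id\bt\iota)=0$, the first identity shows that all coefficients of $f$ vanish. If $\iota$ is separating and $x\iota\Omega=0$, then $x\iota=0$ because $x\iota$ intertwines $\A(I')$. So $\Theta(x)=0$ by \eqref{into} and the second identity.

If $\iota$ is cyclic, the first identity with $\eta$ unitary shows that $\iota\Omega$ is cyclic. The other two identities give the converse.
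\end{proof}

An extension is \textbf{tame} if each $\B(\tI)$ is $I$-tame. Suppose $\B$ is covariant under some strongly continuous unitary representation of $\UPSU$, not necessarily the one in (E7). Choosing $g_n\to1$ with $g_n\tI\Subset\tI$, we see that
\begin{equation}\label{inner}
\B(\tI)=\bigvee_{\tI_0\Subset\tI}\B(\tI_0).
\end{equation}
So every such extension is tame.

\begin{thm}\label{tame}
The formula $\B(\tI)=\B_{\Q_{\tI}}(\tI)$ gives a bijection between the tame extensions $(\Ha,\B,\iota)$ and the families of $W^*$-algebras $(\Ha,\Q_{\tI},\iota)$ such that $\Q_{\tI}\subset\Q_{\tJ}$ whenever $\tI\subset\tJ$. For $\tI\subset\tJ$, we have $\Q_{\tI}=\Q_{\tJ}$ if and only if $\B(\tJ)=\A(J)\vee\B(\tI)$.
\end{thm}

\begin{proof}
Apply Prop.~\ref{lattice} to each interval. For $\tI\subset\tJ$, \eqref{reladd} gives $\B_{\Q_{\tI}}(\tJ)=\A(J)\vee\B(\tI)$. By Prop.~\ref{lattice} for $\tJ$, this algebra is contained in (resp.\ equal to) $\B(\tJ)$ exactly when $\Q_{\tI}$ is contained in (resp.\ equal to) $\Q_{\tJ}$.
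\end{proof}

In particular, a single $W^*$-algebra $Q=(\Ha,\Q,\iota)$ defines an extension $\B_Q:=\B_\Q$.

\begin{Mthm}\label{mA}
For an extension $(\Ha,\B,\iota)$ of $\A$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\B$ is conformal.
\item $\B(\tJ)=\A(J)\vee\B(\tI)$ whenever $\tI\subset\tJ$.
\item $\B=\B_Q$ for a $W^*$-algebra $Q=(\Ha,\Q,\iota)$.
\end{enumerate}
The $W^*$-algebra in (3) is unique. Thus $Q\mapsto\B_Q$ is a bijection from the $W^*$-algebras in $\Rep(\A)$ onto the conformal extensions of $\A$.
\end{Mthm}

\begin{proof}
By (E7), conjugation by $g\in\Gc$ carries the $\tI$-coefficients of a morphism onto its $g\tI$-coefficients. This proves (3)$\Rightarrow$(1). If (1) holds, then $\B$ is tame, and the same observation gives $\Q_{\tI}=\Q_{g\tI}$. Since $\Gc$ acts transitively on arg-valued intervals, (3) follows.

The implication (3)$\Rightarrow$(2) is \eqref{reladd}. If (2) holds, then $\B$ is tame by the additivity of $\A$, and $\Q_{\tI}$ is constant by Thm.~\ref{tame}. Uniqueness is part of Prop.~\ref{lattice}.
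\end{proof}

\begin{df}
A \textbf{left $Q$-module} is an $\A$-module $K$ with normal linear maps
\[
\pi_K:\Q(X,Y)\to\Hom_\A(X\bt K,Y\bt K)
\]
that preserve composition and adjoints and satisfy
\[
\pi_K(T\bt\id_a)=T\bt\id_K,\qquad\pi_K(\id_Z\bt f)=\id_Z\bt\pi_K(f).
\]
We let $\HomL_Q(K,K')$ be the space of $T\in\Hom_\A(K,K')$ with $(\id_Y\bt T)\pi_K(f)=\pi_{K'}(f)(\id_X\bt T)$ for all $f\in\Q(X,Y)$. Such $T$ are called \textbf{$Q$-linear}. The resulting category is $\RepL(Q)$.
\end{df}

\begin{Mthm}\label{mB}
Let $Q$ be a $W^*$-algebra and $K$ an $\A$-module. The relation
\begin{equation}\label{mod}
\pi_{K,\tI}(f_{\eta,\xi})=\pi_K(f)_{\eta,\xi}\qquad(f\in\Q(X,Y),\ \xi\in X(I),\ \eta\in Y(I))
\end{equation}
gives a bijection between the left $Q$-module structures and the $(\B_Q,\A)$-module structures on $K$. An $\A$-module morphism is $Q$-linear if and only if it intertwines $\B_Q(\tI)$ for one, or equivalently every, $\tI$. Hence we have an isomorphism of $W^*$-categories
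\[
\mathfrak F:\RepL(Q)\to\Rep(\B_Q,\A).
\]
\end{Mthm}

\begin{proof}[Part 1 of the proof]
Let $(K,\pi_K)$ be a left $Q$-module. Choose an absorbing pair for some $\tI\Subset\tJ$. By \eqref{into} we may define
\[
\pi_{K,\tI}(x)=L(\zeta,\tJ)^*\,\pi_K(\Theta(x))\,L(\zeta,\tJ)\qquad(x\in\B_Q(\tI)).
\]
This is a normal unital representation. Applying \eqref{key} first on $\Ha$ and then on $K$, we get
\[
\pi_K(\Theta(f_{\eta,\xi}))=(s_\eta^*\bt\id_K)(\id_Z\bt\pi_K(f))(s_\xi\bt\id_K)=\Theta\big(\pi_K(f)_{\eta,\xi}\big),
\]
which is \eqref{mod}. The coefficients generate $\B_Q(\tI)$, so \eqref{mod} determines $\pi_{K,\tI}$. It follows that these representations do not depend on the choices and are compatible with inclusions. They extend the action of $\A$ by (C3).
\end{proof}

\begin{proof}[Part 2 of the proof]
Let $K$ be a $(\B_Q,\A)$-module and $f\in\Q(X,Y)$, with $X,Y\neq0$. Choose $\tI$ and unitary vectors $\xi,\eta$, and put
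\[
\pi_K(f)=L(\eta,\tI)\,\pi_{K,\tI}(f_{\eta,\xi})\,L(\xi,\tI)^* .
\]
By (E6), relation \eqref{mod} then holds for all vectors in $X(I)$ and $Y(I)$. So $\pi_K(f)$ does not depend on $\xi,\eta$. For $\tI\subset\tJ$ the same vectors can be used for both intervals, so it does not depend on $\tI$ either. It intertwines $\A(I')$ for every $I$ and is therefore a morphism. Normality is clear, and the other axioms follow from (C2)--(C4). The two constructions are mutually inverse, since each is determined by \eqref{mod}.

Finally, let $T\in\Hom_\A(K,K')$ and fix any $\tI$. By (E2), $(\id\bt T)\pi_K(f)=\pi_{K'}(f)(\id\bt T)$ holds if and only if $T\pi_K(f)_{\eta,\xi}=\pi_{K'}(f)_{\eta,\xi}T$ for all $\xi\in X(I)$, $\eta\in Y(I)$. By \eqref{mod}, this proves the assertion on morphisms.
\end{proof}

\begin{rem}\label{frob}
Let $(\Ha,\mu,\iota)$ be a $C^*$-Frobenius algebra. By \cite[Thm.~2.6]{Gui21c}, its extension $\B$ is conformal, and $\B(\tI)$ is the commutant of the operators $\mu R(\chi,\tI')$ with $\chi\in\Ha(I')$. By (E2) and (E4), the $\tI$-coefficients of $f$ commute with these operators exactly when
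\[
f(\id_X\bt\mu)=(\id_Y\bt\mu)(f\bt\id_a).
\]
So the $W^*$-algebra of $\B$ consists of the maps between free right modules. A module $(K,\mu_K)$ in the usual sense corresponds to the left $Q$-module with $\pi_K(\mu)=\mu_K$. For conformal $\A$, our results therefore specialize at finite index to those of \cite{Gui21c}.
\end{rem}

\section{Isomorphisms of $W^*$-algebras and extensions}

Let $Q^a=(\Ha,\Q^a,\iota^a)$ and $Q^b=(\Hb,\Q^b,\iota^b)$ be $W^*$-algebras. A \textbf{homomorphism} $\varphi:Q^a\to Q^b$ is a left $Q^a$-module structure on $\Hb$ that takes values in $\Q^b$. An \textbf{isomorphism} is an invertible homomorphism. It is \textbf{unitary} if $\varphi(f)=(\id\bt V)f(\id\bt V)^*$ for a unitary morphism $V$ with $V\iota^a=\iota^b$.

As in \cite[Sec.~3]{Gui21c}, an isomorphism of extensions is a family of isomorphisms $\varphi_{\tI}:\B^a(\tI)\to\B^b(\tI)$ making $\Hb$ a $(\B^a,\A)$-module. It is unitary if it is implemented by a unitary $V$ with $V\iota^a=\iota^b$.

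\begin{Mthm}\label{mC}
The relation $\varphi_{\tI}(f_{\eta,\xi})=\varphi(f)_{\eta,\xi}$ extends $Q\mapsto\B_Q$ to an isomorphism between the category of $W^*$-algebras and the category of conformal extensions, each taken with its isomorphisms. Unitary isomorphisms correspond to unitary isomorphisms.
\end{Mthm}

\begin{proof}
By Main Thm.~\ref{mB}, the relation matches the left $Q^a$-module structures on $\Hb$ with the $(\B_{Q^a},\A)$-module structures. By Prop.~\ref{lattice}, $\varphi$ takes values in $\Q^b$ if and only if $\varphi_{\tI}(\B_{Q^a}(\tI))\subset\B_{Q^b}(\tI)$ for all $\tI$. The relation respects composition and identities, hence invertibility. On both sides, being unitary means that there is a unitary module morphism $V:\Ha\to(\Hb,\varphi)$ with $V\iota^a=\iota^b$. These two conditions agree by Main Thm.~\ref{mB}.
\end{proof}

\section{An example}\label{example}

Properties (E1)--(E6), Def.~\ref{defQ}, the algebras $\B_\Q(\tI)$, and condition (2) of Main Thm.~\ref{mA} are all available for any irreducible M\"obius net. We show that the theorem does not extend to this generality.

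\begin{thm}\label{counter}
There are irreducible local M\"obius nets $\A\subset\B$ such that $\B(J)=\A(J)\vee\B(I)$ for all $I\subset J$, but $\B\neq\B_\Q$ for every von Neumann family $\Q$ in $\Rep(\A)$.
\end{thm}

Let $\D_0$ be the $U(1)$-current net, with Weyl operators $W(h)$ for $h\in C^\infty(\mathbb S^1,\mathbb R)$. Let $\D_0^+$ be its fixed point net under the flip $W(h)\mapsto W(-h)$. Using infinite tensor products with respect to the vacuum, set
\[
\D=\bigotimes_{j\in\mathbb N}\D_0,\qquad \A=\bigotimes_{j\in\mathbb N}\D_0^+ .
\]
These are irreducible M\"obius nets. The net $\D$ is generated by Weyl operators $W(h\otimes v)$ with $v$ in the real Hilbert space $\ell^2(\mathbb N)$.

Fix intervals $\tI_1,\tI_2\subset\tI$ such that $I_1,I_2$ have disjoint closures. Fix a smooth real function $h$ that equals $1$ near $\overline{I_1}$ and $0$ near $\overline{I_2}$. Let $\omega_\lambda$ be the state of $\D_0^+(I)$ given by the vector $W(\lambda h)^*\Omega$.

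\begin{lm}\label{spread}
For each $r>0$ we have $\|\omega_\lambda^{\otimes d}-\omega_0^{\otimes d}\|\to0$ as $d\to\infty$ with $\lambda=(r/d)^{1/2}$.
\end{lm}

\begin{proof}
The vacuum is a smooth vector for $\lambda\mapsto W(\lambda h)$, so $\lambda\mapsto\omega_\lambda$ is smooth in norm. It is even, because the flip fixes $\Omega$ and $\D_0^+(I)$. Thus $\omega_\lambda=\omega_0+\lambda^2\phi+O(\lambda^4)$, where $\phi$ is normal and $\phi(1)=0$.

Since $\Omega$ is separating, the functionals $\phi_\chi=\langle\,\cdot\,\Omega|\chi\rangle$ are norm dense in the predual. Given $\varepsilon>0$, we can therefore choose $\chi\perp\Omega$ with $\|\phi-\phi_\chi\|<\varepsilon$. Put $\omega'=\langle\,\cdot\,\Omega|\Omega+\lambda^2\chi\rangle$. Then
\[
\|(\Omega+\lambda^2\chi)^{\otimes d}-\Omega^{\otimes d}\|^2=(1+\lambda^4\|\chi\|^2)^d-1\to0 .
\]
Hence $\|\omega'^{\otimes d}-\omega_0^{\otimes d}\|\to0$ and $\|\omega'\|^d\to1$. By telescoping,
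\[
\|\omega_\lambda^{\otimes d}-\omega'^{\otimes d}\|\leq d\,\big(\varepsilon\lambda^2+O(\lambda^4)\big)\max(1,\|\omega'\|)^d,
\]
and the right side tends to $r\varepsilon$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{counter}]
Step 1. For $k\geq1$ let $r_k=2^{k-1}$, and choose $d_k$ so that the norm in Lemma~\ref{spread} is less than $1/k$ for $r=r_k$, $d=d_k$. Partition $\mathbb N$ into consecutive blocks $F_k$ of size $d_k$, and put
\[
v_k=(r_k/d_k)^{1/2}\,1_{F_k},\qquad q=\sum_k v_k/r_k .
\]
Then $\|q\|^2=2$ and $\langle v_k|q\rangle=1$.

The decomposition $\ell^2=\mathbb Rq\oplus q^\perp$ gives $\D=\D_q\otimes\D_{q^\perp}$. Let $\B$ be obtained by replacing the $U(1)$-current net $\D_q$ with its local extension by the even lattice $\mathbb Zq$ \cite{BMT88}, which is the $SU(2)_1$ net. Then $\B$ is an irreducible local M\"obius net. Its vacuum space $\Ha$ is the direct sum of the $\D$-modules of charge $nq$, $n\in\mathbb Z$. If $N$ is the operator giving $n$, then
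\[
W(1\otimes v)=e^{i\langle v|q\rangle N}\qquad\text{on }\Ha .
\]

For $J_0\subset J$, the algebra $\B(J)$ is generated by $\D(J)$ and a unitary in $\B(J_0)$ that raises $N$ by one. Likewise $\D_0(J)$ is generated by $\D_0^+(J)$ and an odd unitary in $\D_0(J_0)$. Hence $\B(J)=\A(J)\vee\B(J_0)$.

Step 2. Let $\gamma_k=\Ad W(h\otimes v_k)$, acting on operators on $\Ha$. Since $h$ is supported in $I_2'$ and $h-1$ in $I_1'$, locality gives
\begin{equation}\label{gauge}
\gamma_k|_{\B(I_2)}=\mathrm{id},\qquad\gamma_k|_{\B(I_1)}=\Ad\, e^{iN}.
\end{equation}
We claim that $\gamma_k(s)\to s$ $\sigma$-weakly for every $s\in\A(I)$. By the Weyl relations, $\gamma_k$ restricts to an automorphism of $\D(I)$ that does not depend on the representation. So we may work in the vacuum space of $\D$. If $\Phi,\Phi'$ involve only finitely many tensor factors, the choice of $d_k$ gives
\[
|\langle(\gamma_k(s)-s)\Phi|\Phi'\rangle|\leq\|s\|\,\|\Phi\|\,\|\Phi'\|/k
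\]
for all large $k$. This proves the claim.

Step 3. Suppose $\B=\B_\Q$. Let $f\in\Q(X,Y)$ with $X,Y\neq0$. For $j=1,2$, choose unitary vectors $\xi_j\in X(I_j)$ and $\eta_j\in Y(I_j)$, and let $x_j=f_{\eta_j,\xi_j}\in\B(I_j)$ be the corresponding $\tI_j$-coefficient. The unitaries $s=L(\xi_2)^*L(\xi_1)$ and $t=L(\eta_2)^*L(\eta_1)$ lie in $\A(I)$, and $x_2s=tx_1$. Applying $\gamma_k$ and using \eqref{gauge}, we get
\[
x_2\,\gamma_k(s)=\gamma_k(t)\,e^{iN}x_1e^{-iN}.
\]
In the limit, $tx_1=x_2s=te^{iN}x_1e^{-iN}$. So $x_1$ commutes with $e^{iN}$. By (C1), all of $\B_\Q(\tI_1)$ commutes with $e^{iN}$. This is impossible, since $\B(I_1)$ contains a unitary that raises $N$ by one.
\end{proof}

\section{Commutative $W^*$-algebras and local extensions}

From now on $\A$ is again conformal. Fix a $W^*$-algebra $Q$, write $\B=\B_Q$, and identify $\RepL(Q)$ with $\Rep(\B,\A)$ through $\mathfrak F$.

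If $K$ is a left $Q$-module, so is $K\bt X$, with action $f\mapsto\pi_K(f)\bt\id_X$. By \eqref{mod}, (E2) and (E4),
\begin{equation}\label{Rlin}
\pi_{K\bt X,\tI}(b)\,R(\xi,\tJ)=R(\xi,\tJ)\,\pi_{K,\tI}(b)\qquad(b\in\B(\tI),\ \tJ\subset\tI').
\end{equation}
For a morphism $f:X\bt K\to Y\bt K$, put $f^\beta=\beta_{Y,K}f\beta_{X,K}^{-1}:K\bt X\to K\bt Y$. By (E5),
\begin{equation}\label{Rcoef}
R(\eta,\tJ)^*f^\beta R(\xi,\tJ)=L(\eta,\tJ)^*fL(\xi,\tJ).
\end{equation}

\begin{df}
$Q$ is \textbf{commutative} if $f^\beta$ is $Q$-linear for every $f$ in $\Q$. It is \textbf{irreducible} if $\HomL_Q(\Ha,\Ha)=\mathbb C\id$. The extension $\B$ is \textbf{local} if $\B(\tI)$ commutes with $\B(\tI')$ for all $\tI$.
\end{df}

\begin{thm}\label{local}
$Q$ is commutative if and only if $\B$ is local. In that case $\B(\tI)$ depends only on $I$, and $\B$ is a conformal net with vacuum vector proportional to $\iota\Omega$. This net is irreducible if and only if $Q$ is. Moreover,
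\begin{equation}\label{free}
\HomL_Q(\Ha\bt X,\Ha\bt Y)=\{f^\beta:f\in\Q(X,Y)\}.
\end{equation}
\end{thm}

\begin{proof}
Let $f:X\bt\Ha\to Y\bt\Ha$ be any morphism and fix $\tI$. By \eqref{Rlin}, \eqref{Rcoef} and Main Thm.~\ref{mB}, $f^\beta$ is $Q$-linear if and only if the $\tI'$-coefficients of $f$ commute with $\B(\tI)$. This proves the first assertion.

Assume that $\B$ is local. We use the standard modular argument; compare \cite{GL96}. The representation of $\UPSU$ on $\Ha$ fixes $\iota\Omega$ and has positive energy \cite{Wei06}. Let $I$ be a half circle, viewed as $(0,\infty)$ in the line picture. Let $\Delta,\mathfrak J$ be the modular objects of $(\B(\tI),\iota\Omega)$. Let $T_+(t)$, $T_-(t)$, $\delta(t)$ be the one-parameter groups lifting $x\mapsto x+t$, $x\mapsto x/(1+tx)$, $x\mapsto e^tx$. For $t\geq0$ both $T_\pm(t)$ map $\tI$ into itself, and the generators of $T_+$ and $T_-$ are positive and negative respectively. Borchers' theorem \cite{Bor92} gives
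\[
\Delta^{is}T_\pm(t)\Delta^{-is}=T_\pm(e^{\mp2\pi s}t),\qquad\mathfrak JT_\pm(t)\mathfrak J=T_\pm(-t).
\]
Thus $\Delta^{is}\delta(2\pi s)$ commutes with $T_\pm$, and hence with $\UPSU$. It normalizes $\B(\tI)$, so it normalizes $\B(\tI')$ as well. Consequently $\B(\tI')\subset\B(\tI)'$ is invariant under the modular group. Since $\iota\Omega$ is cyclic for $\B(\tI')$, Takesaki's theorem on conditional expectations gives $\B(\tI')=\B(\tI)'$. By covariance this holds for every interval. Hence $\B(\tI'')=\B(\tI)$, and $\B(\tI)$ depends only on $I$.

The relations for $\mathfrak J$ show that it implements the reflection $x\mapsto-x$ on $\UPSU$. Also, $\mathfrak J$ is the modular conjugation of $\B(I')=\varrho(-\pi)\B(I)\varrho(\pi)$. Therefore $\mathfrak J=\varrho(-\pi)\mathfrak J\varrho(\pi)=\varrho(-2\pi)\mathfrak J$, and $\varrho(2\pi)=\id$. So the action of $\Gc$ descends to a projective representation of $\Diff^+(\mathbb S^1)$, in which $\Diff(I)$ is implemented inside $\A(I)\subset\B(I)$. Thus $\B$ is a conformal net.

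The statement on irreducibility follows from Main Thm.~\ref{mB}. Equation \eqref{free} follows from the first paragraph, the duality $\B(\tI)'=\B(\tI')$, and Prop.~\ref{lattice}.
\end{proof}

Let $Q$ be commutative and $f\in\Q(X,Y)$. By (E5), the $\varrho(2\pi)\tI$-coefficients of $m_{Y,a}fm_{X,a}^{-1}$ are the $\tI$-coefficients of $f$. So this morphism lies in $\Q$. We call a left $Q$-module $K$ \textbf{dyslectic} if, for all $f$ in $\Q$,
\[
\pi_K\big(m_{Y,a}fm_{X,a}^{-1}\big)=m_{Y,K}\,\pi_K(f)\,m_{X,K}^{-1}.
\]
Taking $\varrho(2\pi)\tI$-coefficients, we see that this means $\pi_{K,\varrho(2\pi)\tI}=\pi_{K,\tI}$ for all $\tI$. Hence $\mathfrak F$ identifies the category $\Rep^0(Q)$ of dyslectic modules with $\Rep(\B)$.

In the rest of this section, $Q$ is commutative and irreducible. In particular, each $\B(I)$ is a type III factor.

\subsection*{Connes fusion of $(\B,\A)$-modules}

We adapt the path continuation of \cite{Gui21a}; see \cite{Mar26a} for twisted representations. For a $(\B,\A)$-module $K$, let $\mathcal X_K(\tI)$ be the space of bounded $s:\Ha\to K$ with $sb=\pi_{K,\tI'}(b)s$ for all $b\in\B(I')$. It increases with $\tI$. It is stable under $\pi_{K,\tI}(\B(I))$, since this algebra commutes with $\pi_{K,\tI'}(\B(I'))$ by \eqref{inner}. If $K\neq0$, then $\mathcal X_K(\tI)=s_0\B(I)$ for a unitary $s_0$.

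Complete $\mathcal X_K(\tI)\otimes K'$ with respect to the form
\[
\langle s\otimes\chi|s'\otimes\chi'\rangle=\langle\pi_{K',\tI}(s'^*s)\chi|\chi'\rangle .
\]
An inclusion $\tI\subset\tJ$ induces an isometry of the completions. It is onto because $s_0\otimes K'$ exhausts both. The completions thus form a locally constant system over $\mathbb R$, which is constant. We obtain a single Hilbert space $K\bt_\B K'$ and operators $\LB(s,\tI):\chi\mapsto s\otimes\chi$. These are unchanged when $\tI$ is enlarged, are unitary when $s$ is, and satisfy
\begin{equation}\label{LB1}
\LB(s',\tI)^*\LB(s,\tI)=\pi_{K',\tI}(s'^*s),\qquad \LB(sb,\tI)=\LB(s,\tI)\pi_{K',\tI}(b)\quad(b\in\B(I)).
\end{equation}
Define compatible representations of the $\B(I)$ on $K\bt_\B K'$ by
\begin{equation}\label{LB2}
\pi_{\tI}(b)\LB(s,\tI)=\LB(\pi_{K,\tI}(b)s,\tI).
\end{equation}
If $\tJ\Subset\tI'$, we may compute in an arg-valued interval containing $\tI$ and $\tJ$, and find
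\begin{equation}\label{LB3}
\pi_{\tJ}(b)\LB(s,\tI)=\LB(sb,\tI\vee\tJ)=\LB(s,\tI)\pi_{K',\tJ}(b)\qquad(b\in\B(J)),
\end{equation}
where $\tI\vee\tJ$ denotes such an interval. By \eqref{inner}, the outer terms also agree for $\tJ=\tI'$.

Now suppose that $b\in\A(J)$, or that $K$ is dyslectic. Then the same computation applies with $\tJ$ replaced by $\varrho(2\pi)\tJ$. Comparing the two results shows that $K\bt_\B K'$ is a $(\B,\A)$-module, and that it is dyslectic if $K$ and $K'$ are.

For morphisms set $(T\bt_\B T')\LB(s)=\LB(Ts)T'$. The unitors are $\LB(b)\chi\mapsto b\chi$ on $\Ha\bt_\B K$ and $\LB(s)\chi\mapsto s\chi$ on $K\bt_\B\Ha$; we suppress them.

\begin{lm}\label{maps}
Let $\tJ$ be clockwise to $\tI$. The following formulas define natural unitary morphisms of $(\B,\A)$-modules that do not depend on the intervals:
\begin{align*}
\alpha&:(K\bt_\B K')\bt_\B K''\to K\bt_\B(K'\bt_\B K''), & \LB(\LB(s,\tI)s',\tI)\chi&\mapsto\LB(s,\tI)\LB(s',\tI)\chi,\\
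c&:K\bt_\B(K'\bt X)\to(K\bt_\B K')\bt X, & \LB(s,\tI)R(\xi,\tJ)\chi&\mapsto R(\xi,\tJ)\LB(s,\tI)\chi,\\
d&:(K\bt X)\bt_\B K'\to(K\bt_\B K')\bt X, & \LB(R(\xi,\tI'')s,\tI)\chi&\mapsto R(\xi,\tI'')\LB(s,\tI)\chi,\\
\beta^\B&:K\bt_\B K'\to K'\bt_\B K, & \LB(s,\tJ)s'\chi&\mapsto\LB(s',\tI)s\chi .
\end{align*}
In the last line, $K$ is assumed dyslectic, $s\in\mathcal X_K(\tJ)$, $s'\in\mathcal X_{K'}(\tI)$ and $\chi\in\Ha$.
\end{lm}

\begin{proof}
By \eqref{LB3} and \eqref{Rlin}, the operators $\LB(s,\tI)s'$ and $R(\xi,\tI'')s$ intertwine $\pi_{\tI'}$, so the formulas make sense. For fixed unitary $s,s',\xi$, each formula defines a unitary map.

General $s,s',\xi$ arise from these by right multiplication with elements of the corresponding local algebras of $\B$ or $\A$. Moving these elements through by \eqref{Rlin} and \eqref{LB1}--\eqref{LB3} shows that the formulas remain valid. For $\beta^\B$ this step uses $sb=\pi_{K,\tI}(b)s$ for $b\in\B(I)$, which holds because $K$ is dyslectic.

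The maps are therefore unchanged when the intervals shrink, and so are independent of them. By \eqref{Rlin}, \eqref{LB2} and \eqref{LB3}, the maps $\alpha$ and $c$ intertwine $\pi_{\tI}$, the map $d$ intertwines $\pi_{\tI'}$, and $\beta^\B$ intertwines $\pi_{\tJ}$. As the intervals are arbitrary, all four are morphisms. Naturality is immediate from the formulas.
\end{proof}

The pentagon and triangle identities can be read off from the formula for $\alpha$. So $(\Rep(\B,\A),\bt_\B)$ is a $C^*$-tensor category.

On $\Rep(\B)$ this is the usual Connes fusion. Indeed, by (E1)--(E6) for the net $\B$, the operators $L(s\iota\Omega,\tI)$ of its categorical extension satisfy \eqref{LB1} and \eqref{LB2}, where we normalize $\iota$. They can therefore be identified with $\LB(s,\tI)$. Under this identification, (E3) shows that $\alpha$ is the associator, and (E4) and (E5) show that $\beta^\B$ is the braiding.

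\subsection*{Fusion over $Q$}

We now describe the same structure using only $Q$ and the braided category $\Rep(\A)$. The method follows the Eilenberg--Watts description of bimodules as functors.

A \textbf{module functor} is a linear $*$-functor $F:\RepL(Q)\to\RepL(Q)$ together with natural $Q$-linear unitaries $c_{K,X}:F(K\bt X)\to F(K)\bt X$ such that
\[
c_{K,\Ho}=\id,\qquad c_{K,X\bt Y}=(c_{K,X}\bt\id_Y)\,c_{K\bt X,Y}.
\]
Morphisms of module functors are natural transformations compatible with $c$. We call $F$ a \textbf{fusion functor} if
\begin{equation}\label{fus}
c\,F(f^\beta)\,c^{-1}=\pi_{F(\Ha)}(f)^\beta\qquad\text{for all $f$ in $\Q$}.
\end{equation}
Let $\Fus(Q)$ be the category of fusion functors.

\begin{pp}\label{EW}
The evaluation functor $\Fus(Q)\to\RepL(Q)$, $F\mapsto F(\Ha)$, is fully faithful.
\end{pp}

\begin{proof}
Call a left $Q$-module \emph{free} if it is unitarily isomorphic to some $\Ha\bt X$. We first show that for every $K$ there is $Z\neq0$ with $K\bt Z$ free. We may assume $K\neq0$. Choose a unitary $t:K\to\Ha$ intertwining $\B(\tI)$, and an absorbing pair for some $\tI'\Subset\tJ$. Then $\Theta^R(t):K\bt Z\to\Ha\bt Z$ is a unitary $\A$-module morphism. By \eqref{Rlin} it intertwines $\B(\tI_0)$, where $\tI_0\subset\tI$ is determined by $\tI_0'=\tJ$. So it is $Q$-linear by Main Thm.~\ref{mB}.

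The modules $K\bt Z\bt X$ and $K\bt X\bt Z$ are then free for all $X$, the latter by way of $\id_K\bt\beta$. Hence one $Z$ can be chosen to serve for finitely many $K$.

Let $F,G$ be fusion functors and $T\in\HomL_Q(F(\Ha),G(\Ha))$. We suppress $c$. By \eqref{free} and \eqref{fus},
\[
(T\bt\id_Y)F(g)=G(g)(T\bt\id_X)\qquad\text{for all }g\in\HomL_Q(\Ha\bt X,\Ha\bt Y).
\]
For free $K$, choose a $Q$-linear unitary $u:K\to\Ha\bt X$ and put $\tau_K=G(u)^*(T\bt\id_X)F(u)$. By the last identity, $\tau_K$ is independent of $u$ and is natural on free modules. It also satisfies $\tau_{K\bt Y}=\tau_K\bt\id_Y$.

For general $K$, choose $Z\neq0$ with $K\bt Z$ free. By naturality, $\tau_{K\bt Z}\bt\id_Y=\tau_{K\bt Z\bt Y}$ intertwines $\id\bt\End_\A(Z\bt Y)$ for every $Y$. By Lemma~\ref{descent}, $\tau_{K\bt Z}=\tau_K\bt\id_Z$ for a unique morphism $\tau_K$. It is $Q$-linear because $-\bt\id_Z$ is faithful. Naturality with respect to $\id_K\bt\beta_{Z,Z'}$ shows that two choices $Z,Z'$ give the same $\tau_K$.

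Naturality of $\tau$ and the identity $\tau_{K\bt X}=\tau_K\bt\id_X$ can be checked after applying $-\bt\id_Z$ for a suitable $Z$, where they are already known. Thus $\tau$ is a morphism $F\to G$ extending $T$. Any morphism extending $T$ must satisfy the formulas above, so it is unique.
\end{proof}

\begin{Mthm}\label{mD}
Let $Q$ be a commutative irreducible $W^*$-algebra in $\Rep(\A)$, and let $\B=\B_Q$.
\begin{enumerate}[label=(\alph*)]
\item $\Fus(Q)$ is closed under composition, and evaluation $\Fus(Q)\to\RepL(Q)$ is an equivalence. Hence $\RepL(Q)$ is a $C^*$-tensor category with $K\bt_QK'=F_K(K')$, where $F_K$ is the fusion functor with value $K$ at $\Ha$. The functor $\mathfrak F$ extends to a unitary tensor equivalence
\[
(\RepL(Q),\bt_Q)\simeq(\Rep(\B,\A),\bt_\B).
\]
\item The functor $F_{K'}(-)\bt X$, with structure maps $(\id\bt\beta_{Y,X})(c_{-,Y}\bt\id_X)$, is a fusion functor. Let $d:(K'\bt X)\bt_Q-\to(K'\bt_Q-)\bt X$ be the resulting canonical isomorphism. For dyslectic $K$ there is a unique family $\beta^Q_{K,K'}:K\bt_QK'\to K'\bt_QK$, natural in $K'\in\RepL(Q)$, such that
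\begin{equation}\label{char}
\beta^Q_{K,\Ha}=\id,\qquad d\,\beta^Q_{K,K'\bt X}=(\beta^Q_{K,K'}\bt\id_X)\,c .
\end{equation}
\item $(\Rep^0(Q),\bt_Q,\beta^Q)$ is a braided $C^*$-tensor category, and the equivalence in (a) restricts to a braided equivalence $\Rep^0(Q)\simeq\Rep(\B)$.
\end{enumerate}
\end{Mthm}

\begin{proof}
(a) By (E3), the maps $c$ of Lemma~\ref{maps} make $K\bt_\B-$ a module functor, with value $K$ at $\Ha$. To check \eqref{fus}, let $\tJ$ be clockwise to $\tI$, and let $b=f_{\eta,\xi}\in\B(J)$ be a full $\tJ$-coefficient of $f$. By \eqref{Rcoef}, $f^\beta R(\xi,\tJ)=R(\eta,\tJ)b$. So for $s\in\mathcal X_K(\tI)$,
\[
c\,(\id\bt_\B f^\beta)\,c^{-1}R(\xi,\tJ)s=R(\eta,\tJ)sb=R(\eta,\tJ)\pi_{K,\tJ}(b)s=\pi_K(f)^\beta R(\xi,\tJ)s .
\]
Taking $s$ unitary proves \eqref{fus}. Together with Prop.~\ref{EW}, this shows that evaluation is an equivalence with inverse $K\mapsto K\bt_\B-$.

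The formulas in Lemma~\ref{maps} show that $\alpha$ is compatible with $c$: both composites move $R(\xi,\tJ)$ to the left of $\LB(s)\LB(s')$. So $\alpha$ is an isomorphism of module functors from $(K\bt_\B K')\bt_\B-$ to $K\bt_\B(K'\bt_\B-)$. The same holds for the unitor $\Ha\bt_\B-\to\mathrm{id}$. Hence $\Fus(Q)$ is closed under composition, and by the pentagon identity $K\mapsto K\bt_\B-$ is a tensor equivalence onto it. From now on we take $F_K=K\bt_\B-$.

(b) The map $d$ of Lemma~\ref{maps} is the identity at $\Ha$. We check that it is compatible with the structure maps. For $\tJ\Subset\tI'$ and $\eta\in Y(J)$, consider the vector
\[
\LB(R(\xi,\tI'')s,\tI)\,R(\eta,\tJ)\chi .
\]
The map $(d\bt\id_Y)c$ sends it to $R(\eta,\tJ)R(\xi,\tI'')\LB(s,\tI)\chi$. The map $(c\bt\id_X)d$ sends it to $R(\xi,\tI'')R(\eta,\tJ)\LB(s,\tI)\chi$. By \eqref{exch}, $\id\bt\beta_{Y,X}$ carries the second vector to the first. So $F_{K'}(-)\bt X$ is a fusion functor, and $d$ is the canonical isomorphism.

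Next we show that $\beta^\B$ satisfies \eqref{char}. The first relation follows by taking $s'=\id$ in its definition. For the second, let $s\in\mathcal X_K(\tI')$ and $s'\in\mathcal X_{K'}(\tI)$. Both sides send
\[
\LB(s,\tI')R(\xi,\tI'')s'\chi\quad\text{to}\quad R(\xi,\tI'')\LB(s',\tI)s\chi .
\]

For uniqueness, \eqref{char} determines $\beta^Q_{K,\Ha\bt X}$, and naturality then determines $\beta^Q_{K,K'}$ for all free $K'$. For general $K'$, choose $Z\neq0$ with $K'\bt Z$ free. Then \eqref{char} determines $\beta^Q_{K,K'}\bt\id_Z$, and hence $\beta^Q_{K,K'}$. Thus $\beta^Q=\beta^\B$.

(c) We have seen that $\Rep(\B)$ is closed under $\bt_\B$, and that $(\bt_\B,\alpha,\beta^\B)$ restricts to its usual braided structure. So (c) follows from (a) and (b).
\end{proof}

\begin{rem}
Suppose $Q$ comes from a $C^*$-Frobenius algebra as in Rem.~\ref{frob}. Every $Q$-linear map $\Ha\bt X\to\Ha\bt Y$ then has the form $(\mu\bt\id_Y)(\id_a\bt T)$. So \eqref{fus} only says that $F(\mu)$ is the right action $\mu_K\beta_{a,K}^{-1}$ on $K=F(\Ha)$. The usual relative tensor product with this right action has that property. Hence $\bt_Q$ is the usual tensor product over $Q$.
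\end{rem}

All notions on the algebraic side of the Main Theorems were defined inside the braided $W^*$-tensor category $\Rep(\A)$. This has two immediate consequences.

\begin{co}
Let $\A_1,\A_2$ be irreducible conformal nets. A unitary tensor equivalence $\Rep(\A_1)\simeq\Rep(\A_2)$ induces a bijection $\B_1\leftrightarrow\B_2$ between the isomorphism classes of their conformal extensions, and $\Rep(\B_1,\A_1)\simeq\Rep(\B_2,\A_2)$. If the equivalence is braided, then irreducible local extensions correspond to each other, and for these $\Rep(\B_1)\simeq\Rep(\B_2)$ as braided $C^*$-tensor categories.
\end{co}

\begin{co}\label{vir}
The irreducible conformal nets of central charge $c>0$ are exactly the nets $\B_Q$ with $Q$ a commutative irreducible $W^*$-algebra in $\Rep(\Vir_c)$. For each of them, $\Rep(\B_Q)\simeq\Rep^0(Q)$ as braided $C^*$-tensor categories.
\end{co}

\begin{proof}
In such a net $\B$, the operators $U(g)$ with $g\in\Diff(I)$ generate a copy of $\Vir_c$ \cite{Car04}. By construction, the action (E7) on the vacuum space of $\B$ is the given projective representation. So $\B$ is a local conformal extension of $\Vir_c$. Now apply Main Thm.~\ref{mA}, Thm.~\ref{local} and Main Thm.~\ref{mD}.
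\end{proof}

\end{document}
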